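# Exact nonequilibrium solitons in a lossy split-step system: existence, amplitude and stability

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The split-step model (SSM) describes a fiber link in which dispersive and nonlinear segments alternate. Simulations by Driben and Malomed indicated that, when lumped gain slightly exceeds the loss, the model supports a nonequilibrium soliton (NES), which radiates the surplus into edge absorbers. We prove that NES exists as an exact solution of the non-averaged model for every sufficiently small excess gain $g$, with weak absorbers placed anywhere in a wide range of distances. We also prove that it is an attractor: all nearby even pulses converge to it exponentially. Its normalized amplitude $\eta$ obeys the law $g\simeq\Theta\eta^{-1}\exp(-\pi\sqrt{2\pi}/\eta)$, where $\Theta>0$ does not depend on the absorbers. At a fixed relative excess gain, the physical amplitude therefore diverges as $1/[\sqrt L\ln(1/L)]$ when the period $L$ tends to zero.

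## 1. Introduction

A soliton in a uniform fiber cannot be stationary if linear gain exceeds linear loss. In a periodic link there is another outlet for energy: the soliton resonates with linear waves and emits them in spectral sidebands [1,2]. This raises the question of whether the emission alone can select and stabilize the amplitude of an overpumped pulse.

Driben and Malomed studied this question numerically [3], in the split-step model (SSM) that they had introduced in Ref. [4]. For balanced loss and gain they observed a family of *equilibrium solitons* (ESs). For a relative excess gain of up to about 3% they observed an isolated, attracting *nonequilibrium soliton* (NES), whose radiation was removed by edge absorbers. A similar balance was later seen in simulations of a Bragg grating [5].

The related analytical work concerns conservative systems. Goussev *et al.* [6] constructed approximate solitons of the lossless map by a power expansion. Bambusi, Faou and Grébert [7] proved long-time stability of symmetric solitons for a spatially discretized splitting scheme, under a restriction on the step size. Radiative losses of dispersion-managed solitons were calculated by formal asymptotic methods [8,9]. Exponentially small tails were treated rigorously for Klein–Gordon breathers [10]. We know of no proof that NES exists or is stable.

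Our aim is to prove both facts and to find the amplitude that the gain selects. The radiation that sustains NES is smaller than any power of the amplitude, so no finite order of averaging can detect it. Stability poses a separate problem. The gain amplifies every weakly damped perturbation, so one must exclude an internal mode of the soliton near the edge of the continuous spectrum.

We use several known ideas: the wavenumber-domain approach to exponentially small tails [11], rigorous bounds on a Stokes constant through its recurrence [12], the explicit solutions of the linearized nonlinear Schrödinger (NLS) equation [13], and the edge-bifurcation criterion for internal modes [14]. The estimates needed to apply them to SSM are proved below.

## 2. The model

As in Ref. [3], the dispersive and nonlinear segments have length $L/2$ each, and obey
$$iu_z+\tfrac12u_{\tau\tau}=-i\alpha_Du,\qquad iu_z+|u|^2u=-i\alpha_Nu .$$
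An amplifier $u\mapsto e^Gu$ sits in the middle of each nonlinear segment. Solving these equations between the exits of two successive dispersive segments gives
$$u\mapsto e^{g}e^{i(L/4)\partial_\tau^2}\big(ue^{ib|u|^2}\big),$$
$$g=G-\tfrac L2(\alpha_N+\alpha_D),\qquad b=\frac{1-e^{-\alpha_NL/2}}{2\alpha_N}\big(1+e^{2G-\alpha_NL/2}\big).$$

This map multiplies the $L^2$ norm by $e^g$, so a stationary pulse of finite energy with $g>0$ requires absorbers. Fix a smooth even profile $\Gamma\ge0$ that vanishes on $[-1,1]$ and equals a constant $\Gamma_\infty>0$ outside $[-2,2]$. In the variables $X=2\tau/\sqrt L$ and $\psi=\sqrt{b/2}\,u$, the map with absorbers at distance $T$ is
$$\Phi(\psi)=e^{i\partial_X^2}\Big[e^{\,g-T^{-2}\Gamma(X/T)}\,\psi\, e^{2i|\psi|^2}\Big].\tag{1}$$
We write $\kappa_*=\sqrt{2\pi}$ for the frequency of the first sideband.

**Theorem.** *There are absolute constants $K$ and $\sigma\in[0.15,0.58]$ with the following property. Let $g>0$ be sufficiently small, depending on $\Gamma$, and let*
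$$K\ln^2(1/g)\le T\le g^{-1/K}.\tag{2}$$

*(a) There are $\eta>0$ and an even $\psi\in H^1(\mathbb R)$ such that*
$$\Phi(\psi)=e^{i\eta^2}\psi,\qquad \sup_X|\psi-\eta\operatorname{sech}\eta X|=O(\eta^3).$$

*(b) As $g\to0$, uniformly in the range (2), $\eta\to0$ and*
$$g=(\Theta+o(1))\,\eta^{-1}e^{-\pi\kappa_*/\eta},\qquad \Theta=4\pi^4\sigma^2/\kappa_* .\tag{3}$$

*(c) For every even $\psi_0$ sufficiently close to $\psi$ in $H^1$, there is a phase $\vartheta$ such that $e^{-in\eta^2}\Phi^n(\psi_0)\to e^{i\vartheta}\psi$ exponentially in $H^1$. In particular, $\psi$ is isolated among even stationary pulses, up to phase. The amplitude mode has the Floquet multiplier $1-(2+o(1))\,g\ln(1/g)$.*

Some upper bound on $T$ by a power of $1/g$ is necessary, since the norm of every pulse grows when $T^{-2}\max\Gamma<g$.

All fields below are even. Our Fourier convention is $f=\int\hat f(\kappa)e^{i\kappa X}d\kappa$, so that products become convolutions. We use the standard facts that, on even functions, $L_+=1-\partial_x^2-6\operatorname{sech}^2x$ is invertible, and $L_-=1-\partial_x^2-2\operatorname{sech}^2x$ has kernel spanned by $\operatorname{sech}x$.

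## 3. Equilibrium solitons

We first construct an approximate ES and find its residual at the sideband. Define an analytic function $S$ near zero by
$$\phi=\rho\cos\rho^2,\qquad S(\phi)=\rho\sin\rho^2=\phi^3+\tfrac43\phi^7+\cdots .$$
For real $\phi$, the nonlinear step in (1) takes $\phi-iS(\phi)$ to $\phi+iS(\phi)$. Without gain and absorbers, $\phi-iS(\phi)$ is therefore stationary, with phase advance $\eta^2$, if
$$\hat\phi=\mu\,\widehat{S(\phi)},\qquad \mu(\kappa)=\cot\tfrac12(\kappa^2+\eta^2).\tag{4}$$

### 3.1 The limiting equation

The NLS soliton $\phi_0=\eta\operatorname{sech}\eta X$ has $\hat\phi_0=\frac12\operatorname{sech}(\pi\kappa/2\eta)$. We shall show that $e^{\pi\kappa/2\eta}\hat\phi$ tends to a solution of
$$P=\cot(\kappa^2/2)\,\mathsf S[P],\qquad \mathsf S[P]=P^{*3}+\tfrac43P^{*7}+\cdots,\tag{5}$$
where the convolutions are over $[0,\kappa]$.

**Lemma 1.** *Equation (5) has a solution $P=1+O(\kappa^4)$, analytic for $|\kappa|<\kappa_*$. As $\kappa\uparrow\kappa_*$, $\mathsf S[P]\to\pi\sigma$, where $0.15\le\sigma\le0.58$.*

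*Proof.* Use the formal Laplace transform $\kappa^n/n!\mapsto p^{-n-1}$. Put $t=p^{-4}$ and $\rho=a(t)/p$, with $a=1+\sum_{j\ge1}a_jt^j$. Define
$$\sum C_jt^j=a\cos(\sqrt t\,a^2),\qquad \sum S_jt^j=\frac{a\sin(\sqrt t\,a^2)}{\sqrt t},$$
$$N_j=\frac{(4j)!}{(2\pi)^{2j}},\qquad \sigma_j=\frac{2S_j}{(4j+1)(4j+2)N_j}.$$
Then $P=\sum (C_j/N_j)(\kappa/\kappa_*)^{4j}$ and $\mathsf S[P]=\frac12\kappa^2\sum\sigma_j(\kappa/\kappa_*)^{4j}$. In terms of the Riemann zeta function, Eq. (5) becomes
$$C_j/N_j=\sigma_j-2\sum_{i<j}\zeta(2j-2i)\,\sigma_i ,\qquad\sigma_0=1.\tag{6}$$
This determines $a_j$, since $C_j-a_j$ and $S_j-3a_j$ involve only earlier coefficients. In particular,
$$C_1=a_1-\tfrac12,\quad S_1=3a_1-\tfrac16,\quad C_2=a_2-\tfrac52a_1+\tfrac1{24},\quad S_2=3a_2+3a_1^2-\tfrac76a_1+\tfrac1{120}.$$
These give $a_1=-17/9$, $\sigma_1=-7\pi^2/108$ and $S_2=-3263/504$. Hence $|a_2|<6.5$ and $|\sigma_2|<0.006$.

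We prove by induction that $|a_j|\le1.4N_j$ and $|S_j|\le4.45N_j$ for $j\ge3$. By Stirling's formula, $N_j^{1/j}/j^3$ increases for $j\ge3$. Thus $t_j=N_j^{-1/j}<0.051$, and for $3\le i<j$,
$$N_it_j^i\le(i/j)^{3i}\le\big(1+(j-i)/3\big)^{-9}.$$
The sum of these bounds over $i$ is less than $0.09$.

Truncate $a$ after degree $j-1$. On $|t|=t_j$ we then have $|a-1|\le1/4$ and $|ta^4|\le1/8$. Consequently
$$|a\cos(\sqrt t\,a^2)-a|\le0.08,\qquad |at^{-1/2}\sin(\sqrt t\,a^2)-1-3(a-1)|\le0.25 .$$
Cauchy's inequality gives $|C_j-a_j|\le0.08N_j$ and $|S_j-3a_j|\le0.25N_j$.

By the induction hypothesis, $|\sigma_i|\le8.9/[(4i+1)(4i+2)]<0.05$ for $3\le i<j$. So $\sum_{2\le i<j}|\sigma_i|\le0.006+8.9/44<0.21$. Also $2|\zeta(2j)+\sigma_1\zeta(2j-2)|\le2(1+\sigma_1)<0.73$. Equation (6) now yields
$$|C_j/N_j-\sigma_j|\le0.73+0.42\,\zeta(4)+0.1\,[\zeta(2)-\zeta(4)]<1.25 .$$
Thus $y=|a_j|/N_j$ satisfies $y\le1.33+(6y+0.5)/182$, and $y<1.4$. This closes the induction.

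The series $\sigma=\sum\sigma_j$ therefore converges absolutely, and $|\sigma-(1-7\pi^2/108)|\le0.21$. ∎

### 3.2 The approximate soliton

Let $\varepsilon>0$ be small, and allow complex $\eta$ with $|\eta-\varepsilon|\le2\varepsilon^2$. We cut off $\mu$ at $\kappa_c=\kappa_*-\varepsilon$, while keeping it analytic in the strip $|\operatorname{Im}\kappa|\le\varepsilon/2$. Set
$$m(\kappa)=\frac1{2\pi i}\int\frac{\mu(\xi)\,e^{-(\xi-\kappa)^2/\varepsilon^2}}{\xi-\kappa}\,d\xi,$$
where the integral runs over the two horizontal sides of the positively oriented rectangle $|\operatorname{Re}\xi|\le\kappa_c$, $|\operatorname{Im}\xi|\le3\varepsilon/4$. The function $m$ is even, and real for real $\kappa,\eta$. In the strip,
$$\big|m-\mu\,\mathbf 1_{|\operatorname{Re}\kappa|\le\kappa_c}\big|\le C\varepsilon^{-1}e^{-(|\operatorname{Re}\kappa|-\kappa_c)^2/\varepsilon^2}.\tag{7}$$
This follows by closing the rectangle or, within distance $\varepsilon$ of its vertical sides, by estimating the integral directly.

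Fix a small $\delta>0$. For real $\kappa$ define $[\kappa]=|\kappa|+\varepsilon$ and
$$e_*(\kappa)=e^{(\kappa-\kappa_*)_+/4\varepsilon},\qquad \tilde f(\kappa)=e^{(\pi/2\varepsilon-4-1/\delta)\kappa}\sup_{|y|\le\varepsilon/2}|\hat f(\kappa+iy)|.$$
Then $\widetilde{f_1f_2}\le\tilde f_1*\tilde f_2$, and evenness gives $\tilde f(-\kappa)\le e^{-3\kappa/\varepsilon}\tilde f(\kappa)$ for $\kappa\ge0$. On functions whose transforms are analytic in the strip, we use the norm
$$\|f\|_*=\sup_{\kappa\ge0}\frac{\tilde f}{\omega},\qquad \omega=\begin{cases}[\kappa]^2,&0\le\kappa\le2,\\ [\kappa-\kappa_*]^{-1},&2<\kappa\le3,\\ e^{-\kappa},&\kappa>3.\end{cases}$$

**Lemma 2.** *For small $\delta$ and all sufficiently small $\varepsilon$, the equation $\hat\phi=m\widehat{S(\phi)}$ has a solution that is holomorphic in $\eta$ and real for real $\eta$. Uniformly in $\eta$,*
$$\|\phi-\phi_0\|_*\le\delta,\qquad \widetilde{S(\phi)}\le C[\kappa]^2e_*,\qquad \widehat{S(\phi)}(\kappa_*)=(\pi\sigma+o(1))e^{-\pi\kappa_*/2\eta}.$$

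*Proof.* In the first two steps, $C$ is independent of $\delta$.

*Step 1: products.* Let $\phi=\phi_0+r_1$ with $\|r_1\|_*\le\delta$, and let $\|r\|_*\le1$. For $\kappa\ge0$ we have $\tilde\phi_0\le Ce^{-\kappa/\delta}$. Call the restrictions of $\tilde r_1$ and $\tilde r$ to $(2,3]$ *peaks*. Call their remaining parts, and $\tilde\phi_0$, *regular*.

Multiplication by $e^{-t\kappa}$ commutes with convolution. For $0<t\le2/\varepsilon$, the regular parts multiplied by this factor obey the following bounds:

- for $\tilde\phi_0+\tilde r_1$, the supremum is at most $C$ and the integral is at most $C\min(t^{-1},\delta)$;
- for $\tilde r$ and $\tilde r_1/\delta$, the supremum is at most $C\min(t^{-2},1)$ and the integral is at most $C\min(t^{-3},1)$.

Take $t=1/[\kappa]$ for $\kappa\ge0$ and $t=2/\varepsilon$ for $\kappa<0$. The convolution of $n\ge2$ regular factors coming from $\phi$ is then at most
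$$C^n\min([\kappa],\delta)^{n-1}e^{-2(-\kappa)_+/\varepsilon}.\tag{8}$$

Now consider $\widetilde{\phi^nr}$ at $\kappa\ge0$. The terms without peaks are bounded by $C^n\min([\kappa],\delta)^n[\kappa]^2$. For $(\phi^2-\phi_0^2)r$ they are bounded by $C\delta[\kappa]^4$.

For terms with one peak, use (8), the bound $\min(s,\delta)\le\sqrt{s\delta}$, and
$$[\kappa-\xi]\,e^{-(\xi-\kappa)_+/\varepsilon}\le[\kappa_*-\xi]\big(1+(\kappa-\kappa_*)_+/\varepsilon\big).$$
These terms are at most
$$C^n\delta^{n-3/2}e_*(\kappa)\int_2^3[\xi-\kappa_*]^{-1/2}e^{-(\xi-\kappa)_+/\varepsilon}d\xi,\tag{9}$$
which is exponentially small for $\kappa\le1$.

For terms with two or more peaks, take $t=1/4\varepsilon$. They are at most $C^n\varepsilon^{n-4}e^{(\kappa-4)/4\varepsilon}$, which is exponentially small relative to $e_*$.

The Taylor coefficients of $S$ grow at most geometrically. Summing over $n$ gives
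$$\widetilde{\phi_0^2r}\le C\sqrt\delta\,[\kappa]^2e_*,\qquad \big((S'(\phi)-3\phi_0^2)r\big)^{\sim}\le C\sqrt\delta\,[\kappa]^4e_* .\tag{10}$$
The same bounds give $\widetilde{S(\phi)}\le C[\kappa]^2e_*$.

*Step 2: existence.* Regard $m$ as a Fourier multiplier, and put $\mathcal Kr=3m(\phi_0^2r)$. The equation for $r=\phi-\phi_0$ is
$$(1-\mathcal K)r=\big(mS(\phi_0)-\phi_0\big)+m\big(S(\phi_0+r)-S(\phi_0)-3\phi_0^2r\big).\tag{11}$$
Since $\widehat{\phi_0^3}=\frac12(\kappa^2+\eta^2)\hat\phi_0$, Eqs. (7) and (8) bound the norm of the first term by $C\delta^2$. By (7), $|m|[\kappa]^4e_*\le C\omega$. Hence, by (10), the second term has Lipschitz constant $C\sqrt\delta$ on the ball $\|r\|_*\le\delta$.

To invert $1-\mathcal K$, we estimate $\widetilde{\mathcal Kr}/\omega$ in three ranges, with $K_0$ a large absolute constant.

- For $\kappa\ge\delta^{1/8}$, it is at most $C\delta^{1/4}\|r\|_*$, by (10).
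- For $K_0\varepsilon\le\kappa\le\delta^{1/8}$, use $\widehat{\phi_0^2}=\kappa/[2\sinh(\pi\kappa/2\eta)]$, so that $\widetilde{\phi_0^2}\le\kappa+C\varepsilon$. The coefficient of $\|r\|_*$ is then $6\kappa^{-4}\int_0^\kappa(\kappa-\xi)\xi^2d\xi=1/2$, up to $O(K_0^{-1}+\sqrt\delta)$.
- For $\kappa\le K_0\varepsilon$, it is at most $C\varepsilon^{-5/2}\|r\|_2$, by the Cauchy–Schwarz inequality.

Thus $\|\mathcal Kr\|_*\le\frac23\|r\|_*+C\varepsilon^{-5/2}\|r\|_2$.

On $L^2$, after scaling, $1-\mathcal K$ differs by $O(\varepsilon)$ from $(1-\partial_x^2)^{-1}L_+$, so it has a uniformly bounded inverse. Moreover $\|f\|_2\le C\varepsilon^{5/2}\|f\|_*$, and $\mathcal K$ maps $L^2$ into the weighted space by (7). It follows that $1-\mathcal K$ has a uniformly bounded inverse in the norm $\|\cdot\|_*$. The contraction principle solves (11), and the iteration preserves holomorphy and reality.

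*Step 3: the limit.* Fix $\delta$, and take any sequence $\varepsilon\to0$ with admissible $\eta$. The function $P_\varepsilon=e^{\pi\kappa/2\eta}\hat\phi$ satisfies $P_\varepsilon=m\mathsf S[P_\varepsilon]$, now with convolutions over $\mathbb R$. By Step 1, the series converges uniformly for $0\le\kappa\le\kappa_*$, and negative arguments contribute $o(1)$.

Let $\Delta=\limsup|P_\varepsilon-P|$. On any interval $(0,\kappa']$ with $\kappa'<\kappa_*$, we have $\Delta\le C\kappa^2$. Fatou's lemma gives
$$\Delta(\kappa)\le|\cot(\kappa^2/2)|\,(3+C\kappa^2)\int_0^\kappa(\kappa-\xi)\Delta(\xi)\,d\xi .$$
On a short initial interval, this bounds $\sup\Delta/\kappa^2$ by two thirds of itself, so $\Delta=0$ there. Gronwall's inequality then gives $\Delta=0$ on $(0,\kappa_*)$.

By (9), arguments larger than $\kappa_*-s$ contribute $O(\sqrt s)+o(1)$ to $\mathsf S[P_\varepsilon](\kappa)$, uniformly for $\kappa\le\kappa_*$. Dominated convergence on the rest and Lemma 1 yield $\mathsf S[P_\varepsilon](\kappa_*)\to\pi\sigma$. ∎

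## 4. Nonequilibrium solitons

### 4.1 Scaling

Define the small number $\varepsilon$ by $g=\Theta\varepsilon^{-1}e^{-\pi\kappa_*/\varepsilon}$, and put
$$h=\varepsilon^2,\quad x=\varepsilon X,\quad\psi=\varepsilon v,\quad\eta=\varepsilon\nu,\quad D=\varepsilon T,$$
$$V=D^{-2}\Gamma(x/D),\qquad\gamma=D^{-2}\Gamma_\infty,\qquad\chi=\gamma-V,$$
$$\Omega=\nu^2-\partial_x^2,\qquad Q=\nu\operatorname{sech}\nu x,\qquad\mathcal N(v)=ve^{2ih|v|^2}.$$
For now we prescribe a real $\nu$ with $|\nu-1|\le\varepsilon$, and treat the gain $h\beta$ as unknown. The stationary equation is
$$\mathcal F(v,\beta)\equiv h^{-1}\big[e^{h(i\Omega+\gamma)}v-e^{h(\beta+\chi)}\mathcal N(v)\big]=0.\tag{12}$$

The approximate ES $q$ and its residual $d$ are defined by $\varepsilon q=\phi-iS(\phi)$ and $hd=e^{ih\Omega}q-\mathcal N(q)$. With $\kappa=\varepsilon k$,
$$h\hat d(k)=\big(e^{i(\kappa^2+\eta^2)}-1\big)(m-\mu)\,\widehat{S(\phi)}(\kappa).$$
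Put $k_*=\kappa_*/\varepsilon$ and $d_0=h^{-1}e^{-\pi\kappa_*/2\varepsilon}$. Lemma 2 and (7) give, for $|\operatorname{Im}k|\le1/2$,
$$|\hat q-\hat Q|\le Che^{-|k|},\qquad|\hat d|\le Cd_0e^{-||k|-k_*|},\tag{13}$$
$$\hat d(k_*)=-(2\pi i\sigma+o(1))\,h^{-1}e^{-\pi\kappa_*/2\varepsilon\nu}.\tag{14}$$
In particular, $q-Q$ and its $x$-derivatives are $O(he^{-|x|/2})$.

A dot will denote $\varepsilon\partial_\nu$. Since (13) and (14) hold in the complex disc $|\nu-1|\le2\varepsilon$, Cauchy's estimate shows that the dotted functions also obey (13), and that
$$\dot{\hat d}(k_*)=(\pi\kappa_*/2+o(1))\,\hat d(k_*).\tag{15}$$

Condition (2) implies $K/\varepsilon\le D\le e^{8/(K\varepsilon)}$. Below, $D^C$ denotes powers with absolute exponents. We choose $K$ so large that all of them are at most $e^{1/(10\varepsilon)}$, and $e^{-D/4}\le d_0^3$.

### 4.2 The linearized problem

Represent a perturbation $w$ by $(w,\bar w)$ and complexify. Multiplication by $i$ becomes $J=\operatorname{diag}(i,-i)$. For a spectral parameter $\lambda$, define
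$$A=J\Omega+\gamma+\lambda,\qquad Z_\lambda=e^{hA},\qquad R=\tfrac h2\coth\tfrac{hA}2=A^{-1}+E,$$
$$M=e^{h\chi}\mathcal N'(q),\qquad B=\tfrac2h(M-1)(M+1)^{-1}.$$
Since $R-h/2=h(Z_\lambda-1)^{-1}$,
$$h^{-1}(Z_\lambda-M)(R-h/2)=\tfrac12(1+M)(1-BR).\tag{16}$$

By Section 3 and phase invariance, $\mathcal N$ takes $c-ihs/2$ to $c+ihs/2$, where $s=2|c|^2c+\frac83h^2|c|^6c+\cdots$. Linearizing this relation at $c=\operatorname{Re}q$ gives
$$B=J\mathcal V+\chi\,(1+O(h)),\qquad\mathcal V=2c^2\begin{pmatrix}2&1\\1&2\end{pmatrix}+\frac83h^2c^6\begin{pmatrix}4&3\\3&4\end{pmatrix}+O(h^4c^{10}).\tag{17}$$
Let $\mathcal V_0$ be the first term of $\mathcal V$ with $c$ replaced by $Q$.

With $I_j=[j,j+1]$, introduce the norms
$$\|f\|_Y=\sum_j\|f\|_{L^2(I_j)},\qquad\|f\|_{Y^*}=\sup_j\|f\|_{L^2(I_j)}.$$
Write $\langle x\rangle=1+|x|$. As maps from $Y^*$ to $Y$, the operator $\langle x\rangle B$ is uniformly bounded, and $\chi$ has norm $O(1/D)$.

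**Lemma 3.** *For $-\gamma/2\le\operatorname{Re}\lambda\le C$ and $|\operatorname{Im}\lambda|\le\pi/h$,*
$$\|R\|_{L^2\to L^2}\le CD^2,\qquad\|E\|_{Y\to Y^*}+\|\langle x\rangle^{-1}(\partial_\nu E)\langle x\rangle^{-1}\|_{Y\to Y^*}\le C\varepsilon .$$

*Proof.* The first bound follows from $\operatorname{Re}A\ge\gamma/2$. For the second, we estimate the upper component of $E$ between smooth functions supported in $I_j$ and $I_l$. The lower component is analogous.

Suppose $|j-l|\le1$, and translate the intervals to the origin. In the Fourier integral, shift the half-lines $\pm k\ge1$ to $\operatorname{Im}k=\mp1$, joining them to $[-1,1]$ by vertical segments. No pole is crossed, because $\operatorname{Re}A$ increases. The symbol satisfies
$$|E|\le C\big(h+1/\operatorname{dist}(A,\,2\pi ih^{-1}\mathbb Z\setminus\{0\})\big).$$
On the new contour this distance is at least $1/h$ for $|\operatorname{Re}k|\le1/\varepsilon$, and at least $2/\varepsilon$ elsewhere. So $E$ and $\partial_\nu E$ are $O(\varepsilon)$ there. The transforms of the two functions have $L^2$ norms on the contour bounded by a constant times their original norms.

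Suppose $|j-l|\ge2$. The partial fractions of $\coth$ give the kernel
$$\sum_{n\ne0}\frac{e^{ik_n|x-y|}}{2k_n},\qquad k_n^2=\frac{2\pi n}h-\nu^2+i(\lambda+\gamma),\quad\operatorname{Im}k_n>0 .$$
The terms with $n<0$ have an exponentially small sum. Each term with $n>0$ factorizes in $x$ and $y$. These $k_n$ lie within $O(\varepsilon)$ of the real axis, and $\sum|k_n|^{-1}$ over any unit interval of $\operatorname{Re}k_n$ is $O(\varepsilon+h)$. The Sobolev and Plancherel inequalities therefore give
$$\sum_{n>0}|k_n|^{-1}\Big|\int_0^1e^{ik_nx}f\,dx\Big|^2\le C\varepsilon\|f\|_2^2 .$$
Cauchy–Schwarz now gives the bound for $E$. Differentiation in $\nu$ introduces at most a factor $C\langle j-l\rangle$, which the weights absorb. ∎

To fix the phase, we use the functional $\ell(w)=\operatorname{Im}\int w\operatorname{sech}x\,dx$, extended linearly to the complexified space. Put $p=e^{h\chi}\mathcal N(q)$.

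**Lemma 4.** *There is $\lambda_0>0$ such that, for $|\lambda|\le\lambda_0$ and $\operatorname{Re}\lambda\ge-\gamma/2$, the problem*
$$h^{-1}(Z_\lambda-M)w-\theta p=F,\qquad\ell(w)=0\tag{18}$$
*is uniquely solvable, with $\|w\|_{H^j}+|\theta|\le CD^4\|F\|_{H^j}$ for $j=0,1$. If $F\in Y$ and $w=(R-h/2)f$, then*
$$\|f\|_Y\le C\|F\|_Y,\qquad\theta=-\tfrac12\int Q\operatorname{Re}F\,dx+O(\varepsilon+|\lambda|)\|F\|_Y .$$

*Proof.* Use (16) to write (18) as a system for $(f,\theta)\in Y\times\mathbb C$. By Lemma 3 and (17), its operator differs in norm by $O(\varepsilon+|\lambda|)$ from that of the NLS problem
$$iL_+\operatorname{Re}w-L_-\operatorname{Im}w-\theta\operatorname{sech}x=F,\qquad f=i(1-\partial_x^2)w,$$
with $\ell(w)$ prescribed. The latter is invertible: solvability for $L_-$ fixes $\theta$, and $\ell$ fixes the kernel component. This proves the statements about $Y$.

For $F\in L^2$, subtract $2(1+M)^{-1}F$ from $f$. The remainder solves the same system with data in $Y\times\mathbb C$ of size $CD^2\|F\|_2$. One more application of $R$ gives the bound for $w$. The argument also works with one derivative, since $R$ commutes with $\partial_x$ and the bounds on $B$ hold for $\partial_xB$. ∎

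### 4.3 Existence and the energy balance

Set $\lambda=0$. Then (18) is the linearization of (12) at $(q,0)$, with $\theta$ in the role of $\beta$. The residual is
$$\mathcal F(q,0)=e^{h\gamma}d+h^{-1}(e^{h\gamma}-e^{h\chi})\mathcal N(q).$$
Its second term is supported in $|x|\ge D$ and is $O(d_0^3)$ in all the norms used here.

The second derivatives of $\mathcal F$ are uniformly bounded near $(q,0)$ in $H^1\times\mathbb R$. Lemma 4 and the contraction principle therefore give an exact solution of (12), smooth in $\nu$:
$$v=q+w+O_{H^1}(D^Cd_0^2),\qquad\|w\|_{H^1}+|\beta|=O(D^Cd_0).\tag{19}$$
Here $w=(R-h/2)f$ solves (18) with $F=-\mathcal F(q,0)$. Differentiating the equation shows that (19) also holds for the $\nu$-derivatives.

By (13) and Lemma 3, $\|Rd\|_{Y^*}\le C\varepsilon d_0$. Hence $f+d$ solves the system of Lemma 4 with data of size $C\varepsilon d_0$. The boundedness of $\langle x\rangle B$ adds a weight to the resulting estimate. Differentiating the system, and using the bound on $\partial_\nu E$, gives the corresponding estimate for the dotted functions. Altogether,
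$$\|\langle x\rangle(f+d)\|_Y+\|\dot f+\dot d\|_Y+\|w\|_{Y^*}+\|\langle x\rangle^{-1}\dot w\|_{Y^*}\le C\varepsilon d_0 .\tag{20}$$

Taking norms in (12) gives the exact energy balance
$$(1-e^{-2h\beta})\|v\|_2^2=\int(1-e^{-2hV})|v|^2dx .\tag{21}$$
In particular, $\beta>0$. On the right we may replace $v$ by $w$, with error $O(D^Cd_0^3)$.

Let $\Pi$ be the multiplier $\operatorname{Re}R$. It satisfies $2h\Pi=(e^{2h\gamma}-1)|R-h/2|^2$. Thus
$$\frac1{2h}\int(1-e^{-2hV})|w|^2dx=e^{-2h\gamma}\langle f,\Pi f\rangle-\int\frac{e^{-2hV}-e^{-2h\gamma}}{2h}|w|^2dx .$$
The coefficient in the last integral is $O(|\chi|)$. By Lemma 3, $\Pi:Y\to Y^*$ has norm $O(\varepsilon)$, and $\langle x\rangle^{-1}\dot\Pi\langle x\rangle^{-1}$ has norm $O(\varepsilon^2)$. Also $\|v\|_2^2=2+O(\varepsilon)$, with dotted derivative $O(\varepsilon)$. Using (20), we obtain
$$2\beta=\langle d,\Pi d\rangle+O(\varepsilon^2d_0^2),\qquad\dot\beta=\operatorname{Re}\langle\dot d,\Pi d\rangle+O(\varepsilon^2d_0^2).$$

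The symbol of $\Pi$ is $h/2$ times the Poisson kernel of radius $e^{-h\gamma}$ at the angle $h(k^2+\nu^2)$. In $||k|-k_*|\le k_*/10$ it has two peaks, at $\pm k_*+O(\varepsilon)$. Each has width $O(\varepsilon\gamma)$ and mass $(1+o(1))\pi/(2k_*)$. Other frequencies are negligible, by (13) and $\Pi\le CD^2$. The functions $\hat d/d_0$ and $\dot{\hat d}/d_0$ are uniformly Lipschitz in $k$, again by (13).

Plancherel's formula now gives $\beta=(1+o(1))\pi^2|\hat d(k_*)|^2/k_*$. With (14) and (15),
$$h\beta=(\Theta+o(1))\,\varepsilon^{-1}e^{-\pi\kappa_*/\varepsilon\nu},\qquad\varepsilon\,\partial_\nu\beta=(\pi\kappa_*+o(1))\,\beta>0.\tag{22}$$
At $\nu=1\pm\varepsilon$, the ratio $h\beta/g$ tends to $e^{\pm\pi\kappa_*}$. Hence exactly one $\nu$ in this interval has $h\beta=g$. This proves parts (a) and (b).

The calculation also identifies the mechanism. To leading order, all of the excess gain is carried away by the two sidebands $\pm\kappa_*$. Direct absorption of the soliton's exponential tails is negligible.

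## 5. Stability of nonequilibrium solitons

Let $M_v=e^{h(\beta+\chi)}\mathcal N'(v)$. The linearized map, with the phase advance removed, is $\mathcal M=Z_0^{-1}M_v$. It fixes the phase mode $Jv$.

It suffices to show that the operator induced on the quotient by $Jv$ has spectral radius less than one. Indeed, follow each step of the nonlinear map by the phase rotation that restores the value $\ell(v)$. The resulting smooth map is then a local contraction in an equivalent norm, and the phase corrections are summable. This gives the convergence in part (c).

Write the multipliers as $e^{h\lambda}$, with $|\operatorname{Im}\lambda|\le\pi/h$, and suppose $\operatorname{Re}\lambda\ge0$. The entries of $M_1=M_v-e^{h\beta}$ belong to $H^1$. Since $\beta<\gamma$, the operator $(Z_\lambda-e^{h\beta})^{-1}$ is a norm-convergent series in $Z_\lambda^{-n}$, $n\ge1$. Each $Z_\lambda^{-n}$ has a bounded kernel and commutes with $\partial_x$, so $M_1Z_\lambda^{-n}M_1$ is compact on $H^1$.

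Thus $(Z_\lambda-e^{h\beta})^{-1}M_1$ has a compact square, and $Z_\lambda-M_v$ is Fredholm of index zero. We need only exclude eigenvalues. They satisfy $\operatorname{Re}\lambda\le C$, because $\|\mathcal M\|_{L^2\to L^2}\le1+Ch$.

### 5.1 The amplitude mode

By (19), problem (18) remains uniquely solvable when $M$ and $p$ are replaced by $M_v$ and $p_v=Z_0v$. Denote the resulting value of $\theta$ by $\theta_\lambda(F)$. It differs from the previous one by $O(D^Cd_0)\|F\|_2$. The number $e^{h\lambda}$ is an eigenvalue on the quotient exactly when $\theta_\lambda(Jp_v)=0$.

Differentiate (12) in $\nu$. Add to $\partial_\nu v$ a multiple $O(\varepsilon)Jv$, so that the result $v_1$ satisfies $\ell(v_1)=0$. With $z=(e^{h\lambda}-1)/h$, we find
$$h^{-1}(Z_\lambda-M_v)v_1-(\partial_\nu\beta)\,p_v=zZ_0v_1-2\nu Jp_v .$$
By (13) and (19), $Z_0v_1=\partial_\nu Q+O_Y(\varepsilon)+O_{L^2}(D^Cd_0)$. Since $\int Q\,\partial_\nu Q\,dx=1$, Lemma 4 gives
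$$2\nu\,\theta_\lambda(Jp_v)=-\partial_\nu\beta-z\big(\tfrac12+O(\varepsilon+|\lambda|)\big).$$

For small $\lambda_0$, every zero in the domain of Lemma 4 has $|1+hz|<1$, because $\partial_\nu\beta>0$. The expression is real for real $z$, and changes sign at $z=-(2+o(1))\partial_\nu\beta$. By (22), this gives the multiplier stated in part (c).

### 5.2 Modes away from the spectral edge

Suppose that, along a sequence $\varepsilon\to0$, there are eigenvalues with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge\lambda_0$. We pass to subsequences freely, and rescale so that $\nu=1$.

Let $B_v$ be defined like $B$, with $M_v$ in place of $M$. By (16), an eigenfunction gives a nonzero solution of $U=RB_vU$. Normalize it by $\|U\|_{Y^*}=1$. Since $B_v-B=O(D^Cd_0)$ on $L^2$, we have $\|U\|_2\le CD^2$. Therefore
$$U=W+EBU+O_{L^2}(e^{-1/\varepsilon}),\qquad W=A^{-1}BU,\qquad\|U-W\|_{Y^*}\le C\varepsilon .\tag{23}$$
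The two components of $A^{-1}$ have kernels $\mp ie^{-\varkappa_j|x-y|}/(2\varkappa_j)$, where $\varkappa_{1,2}^2=1\mp i(\lambda+\gamma)$ and $\operatorname{Re}\varkappa_j>0$.

If $|\lambda|\to\infty$, these kernels give $\|W\|_\infty\to0$, contrary to the normalization.

Suppose next that $\lambda$ has a finite limit other than $\pm i$. Then $W$ is bounded in $C^1$, and the absorber contributes only $O(1/D)$ to it. A local limit $W^0$ is an even solution of the linearized NLS equation, and each component decays or is outgoing at both infinities. It is nonzero, since otherwise $\|W\|_\infty\to0$ again.

Direct substitution verifies the following solutions of that equation [13]:
$$e^{-\varkappa x}\big((\varkappa+\tanh x)^2,\,-Q^2\big),\qquad\varkappa=\pm\varkappa_1 .\tag{24}$$
Two more are obtained by exchanging the components and taking $\varkappa=\pm\varkappa_2$. The limiting $\lambda$ is nonzero, so $\varkappa_j^2\ne1$, and these four solutions form a basis.

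Their asymptotic amplitudes at $x\to\pm\infty$ are $(\varkappa\pm1)^2\neq0$. Hence every nonzero combination that decays or is outgoing at $+\infty$ has a growing or incoming part at $-\infty$. This contradicts the properties of $W^0$.

### 5.3 Absence of an internal mode

By conjugation symmetry, only the case $\lambda\to-i$ remains. Put $\xi=1-i\lambda$, so that $\xi\to0$ and $\operatorname{Im}\xi\le0$. Equations (17) and (23) give
$$\mathcal LW=\mathcal E,\qquad\mathcal L=\operatorname{diag}(\xi-\partial_x^2-iV,\ 2-\xi-\partial_x^2+iV)-\mathcal V_0,$$
$$\mathcal E=(\mathcal V-\mathcal V_0)U+\mathcal V_0(U-W)+\mathcal E_a .$$
The absorber term $\mathcal E_a$ is supported in $|x|\le2D$, and $\|\mathcal E_a\|_1\le C\varepsilon/D$. In particular, $\int\langle x\rangle|\mathcal E|\,dx\le C\varepsilon$.

*The outer problem.* Let $y$ be the decaying solution of $y''=(\xi-iV)y$ on $x\ge0$ with $y(0)=1$. Put $y_1=y'(0)$, and let $\mathcal G$ be the Dirichlet Green function. We claim that
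$$|y|\le C,\qquad|\mathcal G(x,x')|\le Cx',\qquad|y_1|\asymp|\xi|^{1/2}+D^{-1},\tag{25}$$
$$|y_1-t|\ge C^{-1}(|y_1|+t)\quad\text{for all }t\ge0.\tag{26}$$
In the variable $s=x/D$, the problem depends only on $D^2\xi$.

For large $|D^2\xi|$, put $\varkappa=(D^2\xi-i\Gamma_\infty)^{1/2}$, with positive real part. The constant-coefficient Green function is bounded by $\min(s',1/|\varkappa|)$. The Neumann series in the compactly supported potential $\Gamma_\infty-\Gamma$ therefore converges. It gives the first two bounds in (25), and $Dy_1=-\varkappa+O(1)$, which implies the others.

For $D^2\xi$ in a compact set, use the identity
$$\operatorname{Im}\big(y'(0)\bar y(0)\big)=\int_0^\infty(V-\operatorname{Im}\xi)|y|^2dx>0,$$
valid for every nonzero decaying solution. It permits the normalization $y(0)=1$, and shows that $Dy_1$ stays in a compact subset of the open upper half-plane. Continuity now gives (25) and (26).

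*The limit near the soliton.* By its differential equation, $W$ is bounded in $C^1$. Its local limit $W^0$ is nonzero. Otherwise, the representation
$$W_1=W_1(0)\,y+\mathcal G(\mathcal V_0W+\mathcal E)_1$$
and (25) would give $\|W_1\|_\infty\to0$, while the kernel of $A^{-1}$ would give $\|W_2\|_\infty\to0$.

At $\lambda=-i$, a basis of solutions consists of (24) at $\varkappa=0$, its $\varkappa$-derivative, and the two exchanged solutions with $\varkappa=\pm\sqrt2$. Only multiples of the first are bounded. Hence
$$W^0=a\Psi,\qquad a\ne0,\qquad\Psi=(1-Q^2,\,-Q^2).$$

*The solvability condition.* Pair $\mathcal LW=\mathcal E$, without conjugation, with $\Xi=\Psi+(y-1,0)$ on $x>0$. We have
$$\mathcal L\Xi=-2Q^2(y-1)(2,1)+O(|y_1|^2Q^2),\qquad y-1=y_1x+O(|y_1|^2x^2).$$
Also $W_1(0)\to0$ and $\int_0^\infty2xQ^2(2-3Q^2)dx=\int_0^\infty x(Q^2)''dx=1$. Integration by parts gives
$$\int_0^\infty\Xi\cdot\mathcal E\,dx=-y_1W_1(0)+\int_0^\infty W\cdot\mathcal L\Xi\,dx=-(a+o(1))\,y_1 .\tag{27}$$

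We now evaluate the left side. The terms containing $y-1$ or $\mathcal E_a$ are $O(\varepsilon|y_1|)$. For the other terms we need the profile to order $h^2$. Lemma 2, (7) and (13) imply
$$\big(\Omega+\tfrac1{12}h^2\Omega^3\big)c=2c^3+\tfrac83h^2c^7+O_{L^2}(h^4).$$
Invert $L_+$, using $\Omega Q^n=(1-n^2)Q^n+n(n+1)Q^{n+2}$. This gives
$$c=Q+h^2Q_2+O_{L^2}(h^3),\qquad Q_2=\tfrac49Q+\tfrac{10}9Q^3-\tfrac{43}{18}Q^5 .$$

The integrals $\int_0^\infty Q^{2n}dx$ equal $1,\frac23,\frac8{15},\frac{16}{35},\frac{128}{315}$ for $n=1,\dots,5$. By (17), the term $(\mathcal V-\mathcal V_0)U$ contributes $h^2(a+o(1))$ times
$$\int_0^\infty\Big[8QQ_2(1-3Q^2+3Q^4)+\tfrac83Q^6(4-14Q^2+14Q^4)\Big]dx=\frac{160}{63}.$$

In the term $\mathcal V_0(U-W)$, use (23) and move the symmetric operator $E$ onto
$$F=\mathcal V_0\Psi=(4Q^2-6Q^4,\ 2Q^2-6Q^4).$$
We have $EF=\frac1{12}h^2AF+O_{L^2}(h^4)$. This follows from Taylor's formula for $|k|\le1/\varepsilon$, and from $|E|\le CD^2$ and $|\hat F|\le Ce^{-|k|}$ elsewhere. Let $H=\operatorname{diag}(-\partial_x^2,\,2-\partial_x^2)$. Since $AF\to JHF$ and $BU\to aJF$, this term contributes $-h^2(a+o(1))$ times
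$$\frac1{12}\int_0^\infty F\cdot HF\,dx=\int_0^\infty\big(-6Q^4+66Q^6-168Q^8+120Q^{10}\big)dx=\frac{332}{105}.$$

Substituting both contributions into (27), we find
$$y_1=\tfrac{28}{45}h^2+o(h^2+|y_1|).$$
The coefficient $28/45$ is positive, so this contradicts (26).

Thus the quotient operator has no spectrum on or outside the unit circle. Its spectrum is compact, so its spectral radius is less than one. This completes the proof of the theorem. ∎

## 6. Conclusion

For small excess gain, the nonequilibrium soliton observed in Ref. [3] is an exact solution of SSM with absorbers, and it attracts all nearby even pulses. Sideband emission selects its amplitude. By (3), in the original variables,
$$\max|u|\sim\frac{2\pi^{3/2}}{\sqrt b\,\ln(1/g)} .$$
Small deviations of the amplitude relax over about $1/[2g\ln(1/g)]$ cells. To leading order, neither quantity depends on the position or shape of the absorbers.

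At fixed loss and fixed relative excess gain, $g$ is proportional to $L$, and $b\sim L/2$ as $L\to0$. With the absorbers placed according to (2), the amplitude then grows as $(2\pi)^{3/2}/[\sqrt L\ln(1/L)]$. This gives the rate of the divergence reported in Ref. [3]. The theorem restricts only $g$, so stable NESs exist with a relative excess gain far above 3% when the loss per cell is small enough.

The result has three limits. It is asymptotic in $g$, so it does not locate the blow-up threshold seen at moderate gain. The attraction is local and is proved for even perturbations, which leaves open the drift of a displaced pulse and the interaction of several pulses. Finally, the absorbers are weak and smooth, and strongly reflecting boundaries are not covered.
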